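\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\title{Sharp analysis of the overlapping Schwarz method for damped waves in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At high wavenumber $k$, the available $k$-independent theory of overlapping Schwarz methods with Dirichlet transmission conditions, in general geometries, needs an absorption of order $k^2$. Applications supply an absorption of order $k$. In this article we determine the worst-case behavior of the alternating method on two (possibly disconnected) subdomains, for every positive damping. Let $\sigma$ be the real part of the complex frequency and $\delta$ the travel time across the overlap. We prove that the spectrum of the iteration lies in $\{0\}\cup\{\sech^2w:\Re w\ge\sigma\delta\}$, for acoustic, electromagnetic and elastic waves, at all frequencies, in any geometry and for bounded measurable coefficients. No smaller closed set has this property. The iteration converges uniformly over this class exactly when $\sigma\delta>\log(1+\sqrt2)$. With GMRES it converges uniformly for every $\sigma\delta>0$, and we compute the exact worst-case rate. The upper bounds carry over to finite elements for the scalar problem, with a fixed number of points per wavelength. We apply them to a recent question on the overlapped FEM-BEM coupling, and to the undamped Helmholtz equation.
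\end{abstract}

\section{Introduction}\label{sec:intro}

Time-harmonic problems with a complex frequency, such as
\begin{equation}\label{eq:intro}
-\operatorname{div}(A\nabla u)+s^2n\,u=n f,\qquad s=\sigma-\ii k,\quad \sigma>0,
\end{equation}
model waves in lossy media. They also have to be solved in large numbers in convolution quadrature schemes, and they serve as preconditioners for the undamped Helmholtz equation. In these applications $\sigma$ is typically fixed while $k$ is large, so the absorption $\varepsilon=2\sigma k$ is of order $k$. The problem is coercive, but only with a constant of order $\sigma/|s|$.

The oldest decomposition method for \eqref{eq:intro} is the Schwarz alternating method, which exchanges Dirichlet data between overlapping subdomains. For real $s$ its error operator is a product of orthogonal projections, and the theory is classical \cite{Lions}. For $k\gg\sigma$ the projections are oblique, and the general bound on their norms is $|s|/\sigma$. Dirichlet conditions reflect waves, and every subdomain may be close to resonance.

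Cai and Widlund \cite{CW} treated indefinite problems at a fixed frequency. Graham, Spence and Vainikko \cite{GSV} gave wavenumber-explicit bounds for the additive method with Dirichlet subproblems. Their bounds are independent of $k$ when $\varepsilon\sim k^2$; see \cite{BDGST} for the Maxwell system and \cite{DJNT} for a recent survey. On the other hand, Gander, Graham and Spence \cite{GGS} showed that the damped problem is a good preconditioner for the undamped one when $\varepsilon\le ck$ with $c$ small. As stressed in \cite{GSV}, these two ranges of absorption do not meet.

Later work changed the method. With impedance subproblems, $k$-independent bounds hold for $\varepsilon\ge Ck$ with $C$ large enough \cite{GSZ}; see \cite{GGSp} for variable coefficients. For undamped problems there are results with impedance conditions on strips \cite{GGGLS,CGSY}, with perfectly matched layers in nontrapping media \cite{GaGGLS}, and with coarse spaces that resolve the waves \cite{GST}. Convergence factors for damped problems have been computed in separable geometries \cite{BDKP,GZ}. To our knowledge, it has remained open whether the Dirichlet method is robust in $k$ for $\varepsilon=ck$, with $c>0$ arbitrary, in a general geometry.

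The same question arises for the overlapped coupling of finite and boundary elements (FEM-BEM) \cite{DGS}, whose interface operator is a Schwarz operator. In their time-domain version of this coupling, Dom\'{\i}nguez and Ganesh \cite{DG26} bound that operator by a decaying exponential times polynomial factors. These factors rule out any conclusion at weakly damped high frequencies. Their GMRES counts do not grow with the frequency, and they suggest that the exponential factor alone governs the convergence.

In this work we answer both questions for the alternating method on two subdomains, and we find the optimal constants. Each subdomain may have many components, so layered decompositions with any number of layers are included. The only relevant parameter is $\theta=\sigma\delta$, where $\delta$ is the time that a wave needs to cross the overlap. We prove that the spectrum of the iteration operator lies in
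\begin{equation}\label{eq:R}
\cR_\theta:=\{0\}\cup\{\sech^2 w:\ \Re w\ge\theta\},
\end{equation}
with resolvent bounds that depend on $\theta$ only. The worst-case convergence factor of the iteration is $1/\sinh^2\theta$, and that of GMRES is
\begin{equation}\label{eq:kappa}
\kappa(\theta):=\prod_{j=0}^\infty\tanh^4\frac{(2j+1)\pi^2}{8\theta}<1 .
\end{equation}
The region and both factors are sharp, already for constant coefficients on rectangles. No smoothness or nontrapping condition is needed.

The proof uses no Fourier analysis and no estimate of the field of values. From the two subdomain solutions we form two linear combinations, which depend on the spectral parameter, and we estimate them with opposite exponential weights across the overlap. The combinations are chosen so that the resulting test functions satisfy both Dirichlet conditions. The tools around this step are known. The weights go back to Agmon \cite{Agmon}, and the multiplication by $\bar s$ to Bamberger and Ha-Duong \cite{BH}. Commutators with a partition of unity are central in \cite{GSZ}. The passage to finite elements rests on the discrete commutator property \cite{NS,Bert}, which was used for an overlapped coupling in \cite{DG22}. The step from resolvent bounds to Krylov methods follows the potential-theoretic approach of \cite{DTT,TT}.

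Our results do not cover decompositions with cross points, or nonmatching discretizations of the two subdomains. GMRES is taken throughout in the energy inner product.

Section~\ref{sec:model} sets up the wave model and the decomposition, and Section~\ref{sec:disc} describes the finite element counterpart and the algorithm. Section~\ref{sec:anal} contains the spectral enclosure and the convergence theorem, at both levels. In Section~\ref{sec:ex} we work out three examples, the first of which proves optimality. Two appendices collect auxiliary results on interpolation and on polynomial approximation.

\section{Wave model and decomposition framework}\label{sec:model}

Let $\Omega\subset\mathbb R^d$ be any open set, bounded or not. Let $D=\sum_jB_j\partial_j$ be a first order operator with constant matrix coefficients, and put $B(\xi)=\sum_j\xi_jB_j$, so that
\[
D(\psi v)=\psi Dv+B(\nabla\psi)v
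\]
for scalar Lipschitz functions $\psi$. The gradient, the curl and the symmetric gradient give acoustic, electromagnetic and elastic waves. The coefficients $A$ and $n$ are measurable, bounded, Hermitian and uniformly positive definite, and we write $|\xi|_A^2=A\xi\cdot\bar\xi$ and $|\xi|_n^2=n\xi\cdot\bar\xi$.

The essential boundary conditions are encoded in a closed subspace $V$ of $\{v\in L^2(\Omega):Dv\in L^2(\Omega)\}$, which is invariant under multiplication by bounded Lipschitz functions. For $s\in\mathbb C$ with $\sigma:=\Re s>0$ we set
\[
a(u,v):=\int_\Omega\big(A\,Du\cdot\overline{Dv}+s^2n\,u\cdot\bar v\big)+b(u,v).
\]
Here $b$ is a bounded sesquilinear form on $V$ such that, for all bounded Lipschitz $\psi\ge0$,
\begin{equation}\label{eq:b}
b(\psi u,v)=b(u,\psi v),\qquad \Re\big(\bar s\,b(v,\psi v)\big)\ge0 .
\end{equation}
Examples are $b=0$ and, for the scalar problem on a Lipschitz domain, the impedance term $s\int_{\partial\Omega}\beta u\bar v$ with $\beta$ bounded and $\Re\beta\ge0$. Given a bounded antilinear functional $F$, the problem is
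\begin{equation}\label{eq:problem}
u\in V,\qquad a(u,v)=F(v)\quad\forall v\in V.
\end{equation}

We use the energy density and the norms
\[
e(v):=|Dv|_A^2+|s|^2|v|_n^2,\qquad \|v\|^2:=\int_\Omega e(v),\qquad \|v\|_0^2:=\int_\Omega|v|_n^2 .
\]
Since $\bar ss^2=|s|^2s$, we have
\begin{equation}\label{eq:coer}
\Re\big(\bar s\,a(v,v)\big)\ge\sigma\|v\|^2 .
\end{equation}
Hence \eqref{eq:problem} is uniquely solvable on $V$ and on every closed subspace of $V$. If $F(v)=\int_\Omega nf\cdot\bar v$, each of these solutions has norm at most $\|f\|_0/\sigma$.

The decomposition consists of two closed subspaces $V_1,V_2\subset V$.

\paragraph{Assumption 1} There are a Lipschitz function $\chi:\Omega\to[0,1]$ and a number $\delta>0$ such that $(1-\chi)V\subset V_1$, $\chi V\subset V_2$ and
\begin{equation}\label{eq:delta}
|B(\nabla\chi)\xi|_A\le\delta^{-1}|\xi|_n\quad\text{a.e. in }\Omega,\text{ for all vectors }\xi .
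\end{equation}
\hfill$\Box$

\medskip
In the standard case $\Omega=\Omega_1\cup\Omega_2$, and $V_i$ consists of the elements of $V$ that vanish outside $\Omega_i$. If $\ell:=\dist(\Omega\setminus\Omega_1,\Omega\setminus\Omega_2)>0$, we may take
\[
\chi=\min\{1,\dist(\cdot,\Omega\setminus\Omega_2)/\ell\},\qquad\delta=\ell/c_{\max},
\]
where $c_{\max}$ is the largest wave speed in the overlap. For a decomposition into layers, $\Omega_1$ and $\Omega_2$ are the unions of the odd and of the even layers. Then $\delta$ does not depend on the number of layers.

Define the Galerkin projections $P_i:V\to V_i$ by $a(P_iu,v)=a(u,v)$ for all $v\in V_i$, and put $Q_i=I-P_i$. The space $\cH:=\ker P_2$ consists of the functions that solve the homogeneous equation in the second subdomain. Our object of study is the Schwarz operator
\begin{equation}\label{eq:K}
K:=Q_2Q_1:\cH\to\cH ,
\end{equation}
where $\cH$ carries the norm $\|\cdot\|$.

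\section{Discrete decomposition framework}\label{sec:disc}

\subsubsection*{The FEM procedure}

At the discrete level we consider the scalar problem, $D=\nabla$, on a bounded Lipschitz polygon or polyhedron, with $b(u,v)=s\int_{\partial\Omega}\beta u\bar v$ as above. Let $\mathcal T_h$ be a conforming, shape-regular simplicial mesh with largest diameter $h$. It need not be quasi-uniform, and it need not follow the discontinuities of the coefficients. Let $V^h$ be the space of continuous piecewise polynomials of degree $p\ge1$ that vanish on a given, possibly empty, union of boundary faces. We denote the nodal interpolant by $I_h$. The local spaces $V_i^h$ are spanned by the basis functions of two sets $\mathcal N_1,\mathcal N_2$ of free nodes.

\paragraph{Assumption 2} For some fixed $\Lambda$ we have $|s|h\le\Lambda$. There is a continuous piecewise affine $\chi:\overline\Omega\to[0,1]$ that satisfies \eqref{eq:delta}. All free nodes with $\chi<1$ belong to $\mathcal N_1$, and all free nodes with $\chi>0$ belong to $\mathcal N_2$. \hfill$\Box$

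\medskip
The first condition only asks for a fixed number of points per wavelength. By the \emph{discretization data} we mean $\Lambda$, $p$, the shape-regularity constant, the upper and lower bounds of $A$ and $n$, and $\|\beta\|_\infty$. To treat both levels at once we drop the superscript $h$. Thus $P_i$, $Q_i$, $\cH$ and $K$ are defined as before, from the discrete spaces.

\subsubsection*{The Schwarz--GMRES procedure}

\begin{itemize}
\item Compute $u^0\in V_2$ with $a(u^0,v)=F(v)$ for all $v\in V_2$.
\item Given $u^m$, compute $u^{m+1/2}\in u^m+V_1$ and then $u^{m+1}\in u^{m+1/2}+V_2$. They are determined by the equation in \eqref{eq:problem}, tested with $V_1$ and with $V_2$ respectively. We call this step a \emph{sweep}.
\end{itemize}
The errors satisfy $u-u^0=Q_2u\in\cH$ and $u-u^{m+1}=K(u-u^m)$. Therefore $x=u-u^0$ solves
\begin{equation}\label{eq:fixed}
(I-K)x=r_0:=u^1-u^0 .
\end{equation}
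The accelerated method applies GMRES to \eqref{eq:fixed}, with zero initial guess and in the inner product of $\|\cdot\|$. Each step costs one sweep. We denote its iterates by $x_m$ and put $\widetilde u^m:=u^0+x_m$. The residuals $r_m=r_0-(I-K)x_m$ satisfy
\begin{equation}\label{eq:gmres}
\|r_m\|=\min\{\|q(K)r_0\|:\ \deg q\le m,\ q(1)=1\}.
\end{equation}

\section{Analysis of the overlapping algorithm}\label{sec:anal}

Fix $\theta>0$. We call a problem \emph{$\theta$-admissible} in either of the following cases:
\begin{itemize}
\item it is continuous, Assumption 1 holds, and $\sigma\delta\ge\theta$;
\item it is discrete, Assumption 2 holds, and $\sigma\delta\ge\theta(1+C_0|s|h)$.
\end{itemize}
Here $C_0$ is the constant of Proposition~\ref{prop:A}, which depends only on the discretization data. All problems in this section are $\theta$-admissible. The letter $C$ denotes constants that depend \emph{only on $\theta$} in the continuous case, and only on $\theta$ and the discretization data in the discrete case.

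\subsection{Weighted estimates}

For $\psi\in C^\infty([0,1])$ we define $M_\psi:V\to V$ by
\[
M_\psi v:=\psi(\chi)v\quad\text{(continuous case)},\qquad M_\psi v:=I_h(\psi(\chi)v)\quad\text{(discrete case)}.
\]
This operator is linear in $\psi$, and $M_1=I$. Moreover,
\begin{equation}\label{eq:incl}
M_\psi v-\psi(1)v\in V_1,\qquad M_\psi v-\psi(0)v\in V_2\qquad\forall v\in V .
\end{equation}
In the continuous case this holds because $\psi(t)-\psi(1)$ and $\psi(t)-\psi(0)$ are smooth multiples of $1-t$ and of $t$. In the discrete case it follows by inspecting the nodal values. We write $M:=M_\psi$ for $\psi(t)=t$, and $W_\rho:=M_\psi$ for $\psi(t)=e^{2\rho t}$. In particular $MV\subset V_2$ and $(I-M)V\subset V_1$.

\begin{lemma}\label{lem:weights}
For all $u,v\in V$ and all real $\rho$ with $|\rho|\le\theta$,
\begin{align}
\Re\big(\bar s\,a(v,W_\rho v)\big)&\ge e^{-2\theta}\sigma\Big(1-\frac{|\rho|}{\theta}\Big)\|v\|^2,\label{eq:w1}\\
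|s|\,|a(Mu,v)-a(u,Mv)|&\le C\sigma\|u\|\,\|v\|,\label{eq:w2}\\
\|W_\rho v\|+\|Mv\|&\le C\|v\| .\label{eq:w3}
\end{align}
\end{lemma}

\begin{proof}
We start with the continuous case and put $\omega=e^{2\rho\chi}$. Then
\[
a(v,\omega v)=\int_\Omega\omega\big(|Dv|_A^2+s^2|v|_n^2\big)+2\rho\int_\Omega\omega\,A\,Dv\cdot\overline{B(\nabla\chi)v}+b(v,\omega v).
\]
By \eqref{eq:b}, \eqref{eq:delta} and $2|s|\,|Dv|_A|v|_n\le e(v)$,
\begin{equation}\label{eq:agmon}
\Re\big(\bar s\,a(v,\omega v)\big)\ge\Big(\sigma-\frac{|\rho|}{\delta}\Big)\int_\Omega\omega\,e(v).
\end{equation}
Since $1/\delta\le\sigma/\theta$ and $\omega\ge e^{-2\theta}$, we obtain \eqref{eq:w1}.

The terms of order zero cancel in the commutator, so
\[
a(\chi u,v)-a(u,\chi v)=\int_\Omega\Big(A\,B(\nabla\chi)u\cdot\overline{Dv}-A\,Du\cdot\overline{B(\nabla\chi)v}\Big).
\]
By \eqref{eq:delta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:comm}
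|s|\,|a(\chi u,v)-a(u,\chi v)|\le\delta^{-1}\|u\|\,\|v\| ,
\end{equation}
which gives \eqref{eq:w2}. Finally,
\[
\|\psi(\chi)v\|\le\Big(\max|\psi|+\frac{\max|\psi'|}{|s|\delta}\Big)\|v\|,
\]
and $|s|\delta\ge\theta$. This proves \eqref{eq:w3}.

In the discrete case these estimates still hold for the exact products, and we add the interpolation errors of Proposition~\ref{prop:A}, summed over the elements. With $W_\rho v$ in place of $\omega v$, the factor in \eqref{eq:agmon} becomes
\[
\sigma-\frac{|\rho|}{\delta}(1+C_0|s|h)\ge\sigma\Big(1-\frac{|\rho|}{\theta}\Big).
\]
The constant in \eqref{eq:comm} becomes $\delta^{-1}(1+2C_0|s|h)\le2\sigma/\theta$. The additional terms in \eqref{eq:w3} are at most $C(h/\delta)\|v\|$, and $h/\delta\le\Lambda/\theta$.
\end{proof}

From here on we use only \eqref{eq:coer}, \eqref{eq:incl} and Lemma~\ref{lem:weights}, so the two cases need not be distinguished.

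\subsection{Spectrum and resolvent of the Schwarz operator}

The set
\[
\cE_\theta:=\{\cosh^2w:\ 0\le\Re w<\theta\}
\]
is the open region bounded by an ellipse with foci $0$ and $1$. The map $\zeta\mapsto1/\zeta$ takes it onto the complement of $\cR_\theta$ in the Riemann sphere. Hence $\cR_\theta$ is a closed Jordan domain with analytic boundary, and $1\notin\cR_\theta$. The next estimate is the core of the article.

\begin{proposition}\label{prop:key}
Let $w\in\mathbb C$ with $0\le\rho:=\Re w<\theta$, and let $c=\cosh w$. Then
\begin{equation}\label{eq:key}
(\theta-\rho)\,|\sinh w|\,\|y\|\le C\|(I-c^2K)y\|\qquad\forall y\in\cH .
\end{equation}
Moreover, $I-K$ is bounded below on $\cH$.
\end{proposition}

\begin{proof}
Put $g:=(I-c^2K)y\in\cH$ and define
\[
u_1:=Q_1y-Mg,\qquad u_2:=c\,Ky .
\]
Then $y=g+cu_2$, and
\begin{equation}\label{eq:match}
u_1-cu_2=-P_1y+(I-M)g\in V_1,\qquad cu_1-u_2=c\,(P_2Q_1y-Mg)\in V_2 .
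\end{equation}
Since $u_2\in\cH$, we have $a(u_2,v)=0$ for $v\in V_2$. For $v\in V_1$ we have $a(Q_1y,v)=0$. We also have $a(g,Mv)=0$, because $g\in\cH$ and $Mv\in V_2$. Hence $a(u_1,v)=a(g,Mv)-a(Mg,v)$, and \eqref{eq:w2} gives
\begin{equation}\label{eq:u1}
|s|\,|a(u_1,v)|\le C\sigma\|g\|\,\|v\|\qquad\forall v\in V_1 .
\end{equation}

Now introduce
\[
X:=e^{w}u_1-u_2,\qquad Y:=u_2-e^{-w}u_1 .
\]
By sesquilinearity,
\begin{equation}\label{eq:identity}
a(X,W_{-\rho}X)+a(Y,W_\rho Y)=a(u_1,\varphi_1)+a(u_2,\varphi_2),
\end{equation}
where
\[
\varphi_1:=e^{\bar w}W_{-\rho}X-e^{-\bar w}W_\rho Y,\qquad \varphi_2:=W_\rho Y-W_{-\rho}X .
\]
We claim that $\varphi_1\in V_1$ and $\varphi_2\in V_2$. Note that $\bar w-2\rho=-w$. So by \eqref{eq:incl}, $\varphi_1$ differs by an element of $V_1$ from
\[
e^{\bar w-2\rho}X-e^{-\bar w+2\rho}Y=e^{-w}X-e^{w}Y=2(u_1-cu_2).
\]
Likewise, $\varphi_2$ differs by an element of $V_2$ from
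\[
Y-X=-2(cu_1-u_2).
\]
The claim now follows from \eqref{eq:match}.

Thus the last term in \eqref{eq:identity} vanishes. Multiply \eqref{eq:identity} by $\bar s$ and take real parts. We use \eqref{eq:w1} on the left, and \eqref{eq:u1} and \eqref{eq:w3} on the right, to find
\[
\sigma(\theta-\rho)\big(\|X\|^2+\|Y\|^2\big)\le C\sigma\|g\|\,\|\varphi_1\|\le C\sigma\|g\|\big(\|X\|+\|Y\|\big).
\]
Therefore
\begin{equation}\label{eq:XY}
(\theta-\rho)\big(\|X\|+\|Y\|\big)\le C\|g\| .
\end{equation}
Since $2\sinh w\;u_2=e^{-w}X+e^wY$ and $y=g+cu_2$, and since $|c|$ and $|\sinh w|$ are at most $\cosh\theta$, estimate \eqref{eq:key} follows.

For the last assertion take $w=0$, so that $X=u_1-u_2$. As $Mu_2\in V_2$,
\[
a(u_2,u_2)=a(u_2,(I-M)u_2)=a(u_1,(I-M)u_2)-a(X,(I-M)u_2).
\]
Here $(I-M)u_2\in V_1$. By \eqref{eq:u1}, \eqref{eq:XY} and the boundedness of $a$, the right-hand side is bounded by a multiple of $\|g\|\,\|u_2\|$. By \eqref{eq:coer}, $\|u_2\|$ and hence $\|y\|$ are bounded by a multiple of $\|g\|$. This multiple may depend on the problem.
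\end{proof}

\begin{theorem}\label{th:spec}
The spectrum of $K$ is contained in $\cR_\theta$. For $\theta/2\le\rho<\theta$,
\begin{equation}\label{eq:res}
\|(zI-K)^{-1}\|\le\frac{C}{\theta-\rho}\qquad\forall z\in\partial\cR_\rho .
\end{equation}
Furthermore, $\|(I-K)^{-1}\|\le C$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}, $I-\zeta K$ is bounded below for every $\zeta\in\cE_\theta$. The set of those $\zeta\in\cE_\theta$ for which it is invertible is open and contains $0$. It is also closed in $\cE_\theta$, because a lower bound at one point gives a uniform lower bound nearby, and hence a uniform bound for the inverses there. Since $\cE_\theta$ is connected, $I-\zeta K$ is invertible on all of $\cE_\theta$. This proves the first assertion.

If $z\in\partial\cR_\rho$, then $\zeta=1/z=\cosh^2w$ with $\Re w=\rho$, and $|\sinh w|\ge\sinh(\theta/2)$. So \eqref{eq:res} follows from \eqref{eq:key} and $(zI-K)^{-1}=\zeta(I-\zeta K)^{-1}$. Finally, $(I-\zeta K)^{-1}$ is holomorphic in $\cE_\theta$ and bounded by $C$ on $\partial\cE_{\theta/2}$. The maximum principle bounds it at $\zeta=1$.
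\end{proof}

\subsection{Convergence of the full scheme}

We now turn the resolvent bound into our main convergence result.

\begin{theorem}\label{th:main}
For every $\theta$-admissible problem, continuous or discrete, and every $m\ge1$,
\begin{equation}\label{eq:poly}
\|q(K)\|\le Cm\max_{\cR_\theta}|q|\qquad\text{for all polynomials $q$ of degree at most $m$}.
\end{equation}
The spectral radius of $K$ is at most $1/\sinh^2\theta$, and the alternating iteration satisfies
\begin{equation}\label{eq:plain}
\|u-u^m\|\le\frac{Cm}{\sinh^{2m}\theta}\,\|u-u^0\| .
\end{equation}
With $\kappa(\theta)<1$ as in \eqref{eq:kappa}, GMRES satisfies
\begin{equation}\label{eq:acc}
\|r_m\|\le Cm\,\kappa(\theta)^m\|r_0\|,\qquad \|u-\widetilde u^m\|\le Cm\,\kappa(\theta)^m\|u-u^0\| .
\end{equation}
\end{theorem}

\begin{proof}
Take $\rho=\theta-\theta/(2m)$. The curve $\partial\cR_\rho$ encloses $\cR_\theta$ and has length at most $C$, and
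\[
q(K)=\frac1{2\pi\ii}\oint_{\partial\cR_\rho}q(z)(zI-K)^{-1}\,{\rm d}z .
\]
By Lemma~\ref{lem:B}(i) and (ii), $|q|\le e^{Cm(\theta-\rho)}\max_{\cR_\theta}|q|\le C\max_{\cR_\theta}|q|$ on this curve. Together with \eqref{eq:res}, this proves \eqref{eq:poly}.

Since $|\cosh w|\ge\sinh(\Re w)$, we have $|z|\le1/\sinh^2\theta$ on $\cR_\theta$. This bounds the spectral radius, and $q(z)=z^m$ gives \eqref{eq:plain}. The first estimate in \eqref{eq:acc} follows from \eqref{eq:gmres}, \eqref{eq:poly} and Lemma~\ref{lem:B}(iii). For the second, we use $u-\widetilde u^m=(I-K)^{-1}r_m$ and $r_0=(I-K)(u-u^0)$, and recall that $I-K$ and its inverse are bounded by $C$.
\end{proof}

\begin{remark}
For a fixed continuous decomposition, all bounds are uniform in the half-plane $\Re s\ge\sigma_0$, for any $\sigma_0>0$. Under Assumption 2 alone, every discrete problem with $\sigma\ge\sigma_0$ is $\theta$-admissible with $\theta=\sigma_0\delta/(1+C_0\Lambda)$. The number of GMRES iterations is therefore bounded independently of the frequency, of $h$ and of the number of layers.
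\end{remark}

\section{Examples and applications}\label{sec:ex}

\subsection{Example \#1 (Rectangles and optimality of the bounds)}

\begin{theorem}\label{th:sharp}
Let $\theta>0$, and consider all continuous $\theta$-admissible problems.
\begin{enumerate}
\item[\rm(i)] The closure of the union of the spectra of $K$ is $\cR_\theta$.
\item[\rm(ii)] For every $m\ge1$,
\[
\sup\|K^m\|\ge\frac1{\sinh^{2m}\theta},\qquad \sup\frac{\|r_m\|}{\|r_0\|}\ge\kappa(\theta)^m ,
\]
where the second supremum is also taken over $r_0$.
\item[\rm(iii)] If $\theta<\log(1+\sqrt2)$, there is a fixed decomposition of a fixed rectangle, with $\sigma\delta=\theta$, for which the alternating iteration diverges at arbitrarily high frequencies.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N\in\mathbb N$, $\eta=1/N$ and $\Omega=(-\eta,1+\eta)\times(0,\pi)$. We take $D=\nabla$, $A=I$, $n=1$, $b=0$ and $V=H^1(\Omega)$, with the subdomains $\Omega_1=\{x_1<1\}$ and $\Omega_2=\{x_1>0\}$. Then $\delta=1$. Let $s=\theta-\ii k$, where $k$ is a positive integer multiple of $\pi N$.

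For an integer $j\ge0$ let $\lambda_j=(s^2+j^2)^{1/2}$, with positive real part. Consider the function
\[
y_j=\cosh\big(\lambda_j(1+\eta-x_1)\big)\cos(jx_2)\qquad(x_1>0),
\]
continued to $x_1<0$ independently of $x_1$. It belongs to $\cH$. In $\Omega_1$,
\[
Q_1y_j=\frac{\cosh(\lambda_j\eta)}{\cosh(\lambda_j(1+\eta))}\cosh\big(\lambda_j(x_1+\eta)\big)\cos(jx_2).
\]
Comparing values on $x_1=0$, we see that $Ky_j=z_jy_j$ in $\Omega_2$, with
\[
z_j=\frac{\cosh^2(\lambda_j\eta)}{\cosh^2(\lambda_j(1+\eta))}\ne0 .
\]
Thus $Ky_j-z_jy_j$ lies in $V_1$ and is annihilated by $K$. So $Ky_j$ is an eigenfunction with eigenvalue $z_j$. These eigenfunctions are orthogonal in the energy inner product, because of their dependence on $x_2$.

Keep only those $j$ for which $\tau_j:=j^2/(2k)\le\pi$. Then $\lambda_j=\theta+\ii\tau_j-\ii k+O(1/k)$. Both $k\eta$ and $k(1+\eta)$ are multiples of $\pi$, and $\cosh^2$ has period $\ii\pi$. Hence, uniformly in $j$ and $k$,
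\[
z_j=\sech^2(\theta+\ii\tau_j)+O(1/N).
\]
The points $\tau_j$ fill $[0,\pi]$ with gaps $O(k^{-1/2})$. Therefore these sets of eigenvalues converge to $\partial\cR_\theta$ in the Hausdorff distance as $N\to\infty$, uniformly in $k$.

The same construction with any $\theta'\ge\theta$ gives $\theta$-admissible problems. With Theorem~\ref{th:spec}, this proves (i). The point $-1/\sinh^2\theta$ of $\partial\cR_\theta$ gives the first bound in (ii). It also gives (iii), with $N$ large and fixed, because $\sinh\theta<1$ exactly when $\theta<\log(1+\sqrt2)$.

Let $\nu$ be the harmonic measure of the complement of $\cR_\theta$ at the point $1$. Choose probability measures $\nu_N$ on the eigenvalues, with weights $\alpha_j$, that converge weakly to $\nu$ as $N\to\infty$. Let $r_0=\sum_j\alpha_j^{1/2}Ky_j/\|Ky_j\|$. It has norm one, and it arises from a suitable load $F$ because $I-K$ is invertible. By \eqref{eq:gmres},
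\[
\|r_m\|^2=\min_{q}\int|q|^2\,{\rm d}\nu_N\longrightarrow\min_q\int|q|^2\,{\rm d}\nu ,
\]
where $\deg q\le m$ and $q(1)=1$. The minima converge because the Gram matrices of the monomials converge to a positive definite matrix. By Lemma~\ref{lem:B}(ii), the limit is at least $\kappa(\theta)^{2m}$.
\end{proof}

Thus \eqref{eq:plain} and the residual bound in \eqref{eq:acc} are optimal up to the factor $Cm$. Table~\ref{tab} lists some values of the two rates. From \eqref{eq:kappa} we have $1-\kappa(\theta)\sim8e^{-\pi^2/(4\theta)}$ as $\theta\to0$. So for small $\sigma\delta$ the worst-case iteration count, although independent of the frequency, is very large. A particular problem may of course converge much faster.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$\theta=\sigma\delta$ & $0.25$ & $0.5$ & $\log(1+\sqrt2)$ & $1$ & $2$\\ \hline
$1/\sinh^2\theta$ & $15.67$ & $3.683$ & $1$ & $0.724$ & $0.0760$\\
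$\kappa(\theta)$ & $0.9996$ & $0.944$ & $0.613$ & $0.504$ & $0.0732$
\end{tabular}
\caption{\label{tab}{\em Exact worst-case factors of the alternating iteration and of GMRES.}}
\end{table}

\subsection{Example \#2 (The overlapped FEM-BEM interface operator)}

Consider \eqref{eq:intro} in $\Omega=\mathbb R^d$. Assume that $A=I$ and $n=1$ outside a smooth closed surface $\Gamma$, and let $\Sigma$ be a polyhedral surface that encloses $\Gamma$. Given $g\in H^{1/2}(\Gamma)$, solve the homogeneous equation outside $\Gamma$ with Dirichlet datum $g$. Use the trace of this solution on $\Sigma$ as the Dirichlet datum for the homogeneous equation inside $\Sigma$. The trace on $\Gamma$ of the second solution is $K_\Gamma g$. At the continuous level, the coupling in \cite{DGS,DG26} amounts to an equation with the operator $I-K_\Gamma$.

We take for $\Omega_1$ the interior of $\Sigma$ and for $\Omega_2$ the exterior of $\Gamma$. Then Assumption 1 holds with $\delta=\dist(\Gamma,\Sigma)$. The trace $\gamma_\Gamma:\cH\to H^{1/2}(\Gamma)$ is onto, and we equip $H^{1/2}(\Gamma)$ with the Hilbert norm
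\[
\|g\|_\Gamma:=\min\{\|y\|:\ y\in\cH,\ \gamma_\Gamma y=g\}.
\]

\begin{corollary}\label{cor:fembem}
Let $\theta>0$. For all $s$ with $\Re s\,\dist(\Gamma,\Sigma)\ge\theta$, the spectrum of $K_\Gamma$ lies in $\cR_\theta$. In the norm $\|\cdot\|_\Gamma$, estimate \eqref{eq:poly} holds for $K_\Gamma$, and GMRES for $I-K_\Gamma$ reduces the residual by the factor $Cm\,\kappa(\theta)^m$ in $m$ steps. The constant $C$ depends only on $\theta$.
\end{corollary}

\begin{proof}
By construction $\gamma_\Gamma K=K_\Gamma\gamma_\Gamma$. An element of $\cH$ with zero trace vanishes outside $\Gamma$. It therefore belongs to $V_1$ and is annihilated by $K$. So $K_\Gamma$ is the operator induced by $K$ on the quotient $\cH/\ker\gamma_\Gamma$, and for $z\notin\cR_\theta$ the operator $(zI-K)^{-1}$ passes to this quotient too. Passing to the quotient does not increase operator norms. Theorems~\ref{th:spec} and~\ref{th:main} now give the result.
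\end{proof}

In particular the spectral radius of $K_\Gamma$ is at most $1/\sinh^2(\sigma\delta)$, which behaves like $4e^{-2\sigma\delta}$ for large $\sigma\delta$. This confirms the suggestion made in \cite{DG26}: no power of $|s|$ enters the convergence rate, including at weakly damped frequencies.

\subsection{Example \#3 (The undamped Helmholtz equation)}

On a bounded Lipschitz domain, consider
\[
a_0(u,v)=\int_\Omega\big(A\nabla u\cdot\nabla\bar v-k^2n\,u\bar v\big)-\ii k\int_{\partial\Omega}u\bar v ,
\]
either on $V$ or on $V^h$. Suppose that the problem $a_0(u,v)=\int_\Omega nf\bar v$ is uniquely solvable, and that its solution $u=G_0f$ satisfies
\begin{equation}\label{eq:nontrap}
k\|G_0f\|_0\le C_{\rm sol}\|f\|_0 .
\end{equation}
For nontrapping problems $C_{\rm sol}$ does not depend on $k$. At the discrete level, \eqref{eq:nontrap} is a hypothesis on the mesh as well. We put $\sigma=1/(12C_{\rm sol})$ and $s=\sigma-\ii k$, and we keep the boundary term of $a_0$ as the form $b$. This corresponds to $\beta=-\ii k/s$, and $\Re\beta\ge0$. Since Theorem~\ref{th:main} holds for every $\sigma>0$, it can be combined with the shift argument of \cite{GGS}.

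\begin{corollary}\label{cor:undamped}
Let \eqref{eq:nontrap} and Assumption 1 (or 2) hold, with $k\ge\sigma$, and let $0<\eta\le1/18$. With at most $C\log^2(1/\eta)$ Dirichlet sweeps one can compute $\widetilde u$ such that
\[
\|G_0f-\widetilde u\|\le120\,\eta\,C_{\rm sol}\|f\|_0 .
\]
The constant $C$ depends only on $\delta/C_{\rm sol}$ and, in the discrete case, on the discretization data.
\end{corollary}

\begin{proof}
Let $G$ be the solution operator for $a$, and let $\mu=s^2+k^2$, so that $|\mu|\le3\sigma k$. As operators in the norm $\|\cdot\|_0$, we have $\|\mu G_0\|\le1/4$ and $G=(I+\mu G_0)^{-1}G_0$. Hence $\|\mu G\|\le1/3$. The function $f_*:=f+\mu G_0f$ satisfies $G_0f=Gf_*$ and $\|f_*\|_0\le\frac54\|f\|_0$.

For the load $g$, the initial error of our algorithm is at most $2\|g\|_0/\sigma$. By \eqref{eq:acc}, $C\log(1/\eta)$ sweeps give an approximation $\widetilde G(g)$ with $\|\widetilde G(g)-Gg\|\le\eta\|g\|_0/\sigma$. Define $f_0=f$ and $f_{j+1}=f+\mu\widetilde G(f_j)$. Then
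\[
\|f_{j+1}-f_*\|_0\le\tfrac13\|f_j-f_*\|_0+3\eta\|f_j\|_0\le\tfrac12\|f_j-f_*\|_0+\tfrac{15}4\eta\|f\|_0 .
\]
For $J=\lceil\log_2(1/\eta)\rceil$ this gives $\|f_J-f_*\|_0\le8\eta\|f\|_0$ and $\|f_J\|_0\le2\|f\|_0$. So $\widetilde u=\widetilde G(f_J)$ has error at most $10\eta\|f\|_0/\sigma$.
\end{proof}

\appendix

\section{Commutator property of the nodal interpolant}

We need a version of the commutator property of \cite{NS,Bert} that is explicit in $s$ and in the exponential weight. For $T\in\mathcal T_h$ we write $\|v\|_T^2=\int_Te(v)$, and we denote by $a_T$ the contribution of $T$ and of $\partial T\cap\partial\Omega$ to $a$. The symbol $|\cdot|_j$ stands for the $H^j(T)$ seminorm. In this appendix, constants depend only on the discretization data.

\begin{proposition}\label{prop:A}
Let Assumption 2 hold, and let $T\in\mathcal T_h$. Consider either
\[
\omega=e^{2\rho\chi}\ \text{ with }|\rho|\le\sigma\delta,\qquad \gamma_T:=\frac{|\rho|}{\delta}\min_T\omega,
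\]
or $\omega=\chi$ and $\gamma_T:=1/\delta$. There exists $C_0$ such that, for all $u,v\in V^h$, the error $E=I_h(\omega v)-\omega v$ satisfies
\[
\|E\|_T\le C_0h\gamma_T\|v\|_T,\qquad |a_T(u,E)|+|a_T(E,u)|\le C_0h\gamma_T\|u\|_T\|v\|_T .
\]
\end{proposition}

\begin{proof}
Let $h_T$ be the diameter of $T$. We use the standard interpolation and inverse estimates \cite[Ch.~4]{BS},
\[
|E|_0+h_T|E|_1\le Ch_T^{p+1}|\omega v|_{p+1},\qquad |v|_j\le Ch_T^{1-j}|v|_1\quad(1\le j\le p).
\]
In the first case, $\omega$ is the exponential of an affine function on $T$, whose gradient has length $l\le C|\rho|/\delta\le C|s|$. Thus $lh_T\le C$, and $\max_T\omega\le C\min_T\omega$. As $|v|_{p+1}=0$, the Leibniz rule gives
\[
h_T^{p+1}|\omega v|_{p+1}\le C\min_T\omega\sum_{j=0}^p(lh_T)^{p+1-j}h_T^j|v|_j\le Ch_T^2\,l\min_T\omega\,\big(l|v|_0+|v|_1\big).
\]
In the second case $\omega$ is affine on $T$, and $h_T^{p+1}|\omega v|_{p+1}\le C\delta^{-1}h_T^{p+1}|v|_p\le C\delta^{-1}h_T^2|v|_1$. In both cases, therefore,
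\begin{equation}\label{eq:super}
|E|_0+h_T|E|_1\le Ch_T^2\gamma_T\|v\|_T .
\end{equation}
Since $|s|h_T\le\Lambda$, this bounds $\|E\|_T$, and hence the volume terms of $a_T$. For the boundary term, the scaled trace and inverse inequalities give
\[
|s|\,\|u\|_{L^2(\partial T)}\|E\|_{L^2(\partial T)}\le C|s|\,|u|_0\,h_T^{-1}\big(|E|_0+h_T|E|_1\big).
\]
By \eqref{eq:super}, this is at most $Ch_T\gamma_T\|u\|_T\|v\|_T$.
\end{proof}

\section{Polynomial approximation on the spectral region}

Let $\Phi$ map the complement of $\cR_\theta$ conformally onto the exterior of the unit disc, with $\Phi(\infty)=\infty$, and put $\mathcal G=\log|\Phi|$. As in Section~\ref{sec:ex}, $\nu$ is the harmonic measure of this complement at the point $1$. Parts (ii) and (iii) below are the classical arguments of Bernstein--Walsh and of Faber. Constants depend only on $\theta$.

\begin{lemma}\label{lem:B}
\leavevmode
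\begin{enumerate}
\item[\rm(i)] We have $e^{-\mathcal G(1)}=\kappa(\theta)$. Moreover, $\mathcal G\le C(\theta-\rho)$ on $\partial\cR_\rho$ for $\theta/2\le\rho<\theta$.
\item[\rm(ii)] If $\deg q\le m$, then $|q|\le e^{m\mathcal G}\max_{\cR_\theta}|q|$ outside $\cR_\theta$, and
\[
\int|q|^2\,{\rm d}\nu\ge\kappa(\theta)^{2m}|q(1)|^2 .
\]
\item[\rm(iii)] For every $m$ there is a polynomial $q_m$ of degree at most $m$ with $q_m(1)=1$ and $\max_{\cR_\theta}|q_m|\le C\kappa(\theta)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\sech^2w$ maps the strip $|\Re w|<\theta$ onto the complement of $\cR_\theta$ in the sphere. It has period $\ii\pi$, and double poles at $w_j=\ii\pi(j+\frac12)$, $j\in\mathbb Z$. We claim that in this strip
\begin{equation}\label{eq:green}
\mathcal G(\sech^2w)=-2\sum_{j\in\mathbb Z}\log\Big|\tan\frac{\pi(w-w_j)}{4\theta}\Big| .
\end{equation}
The terms of the series, and their derivatives, decay exponentially in $|j|$. Both sides have period $\ii\pi$, vanish on $\Re w=\pm\theta$, and are harmonic except for the singularities $-2\log|w-w_j|$. Their difference therefore vanishes, by the maximum principle. At $w=0$, \eqref{eq:green} gives \eqref{eq:kappa}. The second assertion holds because the right-hand side of \eqref{eq:green} is periodic and smooth for $\theta/2\le\Re w\le\theta$, and vanishes on $\Re w=\theta$.

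(ii) The function $q/\Phi^m$ is holomorphic outside $\cR_\theta$, including at infinity, and its modulus equals $|q|$ on $\partial\cR_\theta$. The first bound is the maximum principle. The second is the mean value inequality for the subharmonic function $|q/\Phi^m|^2$ at the point $1$.

(iii) As $\partial\cR_\theta$ is analytic, $\Phi$ extends conformally to a neighborhood of the closed exterior of a curve $\mathcal C=\{|\Phi|=t\}$, with $t<1$, that lies in the interior of $\cR_\theta$. Let $F_m$ be the polynomial part of the Laurent expansion of $\Phi^m$ at infinity. For $z$ outside $\mathcal C$,
\[
F_m(z)-\Phi(z)^m=\frac1{2\pi\ii}\oint_{\mathcal C}\frac{\Phi(\xi)^m}{\xi-z}\,{\rm d}\xi .
\]
Hence $|F_m|\le C$ on $\partial\cR_\theta$, and so on $\cR_\theta$, while $|F_m(1)|\ge\kappa(\theta)^{-m}-C$. We take $q_m=F_m/F_m(1)$ for large $m$, and $q_m=1$ for the finitely many remaining values.
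\end{proof}

\end{document}
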